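\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{quest*}{Question}

\begin{document}

\title[Space Curves with \(H^0(N_C(-2))=0\)]{\boldmath On the Genus of Space Curves with \(H^0(N_C(-2))=0\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larson computed \(h^0(N_C(-2))\), in every characteristic, for a general Brill--Noether curve \(C\subset\pp^3\). The genus of such a curve is at most linear in its degree \(d\).

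We remove the Brill--Noether hypothesis. In every characteristic, Larson's formula gives the least value of \(h^0(N_C(-2))\) up to genus \(\frac13(2d)^{3/2}-4d\). In characteristic other than \(2\), and for a set of degrees of density one, we determine exactly which genera admit a curve with \(H^0(N_C(-2))=0\). The answer is governed by an infinite tree of exceptional bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let \(C\subset\pp^3\) be a smooth connected curve of degree \(d\) and genus \(g\), over an algebraically closed field \(\kk\). The bundle \(N_C(-2)\) has Euler characteristic zero. If it has no sections, then \(C\) can be moved to pass through \(2d\) general points of a quadric. For a general Brill--Noether curve, Larson \cite{larson}, extending his work \cite{section} in characteristic zero, proved that
\begin{equation}\label{formula}
h^0(N_C(-2))=\begin{cases}1&\text{in characteristic \(2\), when \(d+g\) is even,}\\0&\text{otherwise,}\end{cases}
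\end{equation}
unless \((d,g)\) is one of \((4,1)\), \((5,2)\), \((6,2)\), \((6,4)\), \((7,5)\), \((8,6)\). Brill--Noether curves exist only for \(g\le\frac43d-4\), so most of the following question remains.

\begin{quest*}
Call \((d,g)\) \emph{good} if some smooth connected curve of degree \(d\) and genus \(g\) has \(H^0(N_C(-2))=0\). Which pairs are good?
\end{quest*}

The question goes back to Ellingsrud and Hirschowitz \cite{eh} and Perrin \cite{perrin}, who showed that good pairs satisfy \(g=O(d^{3/2})\). The determinantal curves studied by Ellia \cite{ellia} give good pairs with \(g\sim\frac13(2d)^{3/2}\), and an asymptotic existence theorem in characteristic zero is announced in \cite{eh}.

Our aim is the exact boundary. Throughout, we put
\[s=\lfloor\sqrt{2d}\rfloor\quad\text{and}\quad\mu=\mu(d)=s+1-\sqrt{2d}.\]
Castelnuovo's method, applied to a general quadric section, gives the bounds
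\begin{equation}\label{naive}
g\le1+(s-2)d-\binom{s+1}3\quad\text{and}\quad g\le1+(s-1)d-\binom{s+2}3.
\end{equation}
They account for all of Larson's exceptions except \((6,2)\), and one might expect them to be sharp. We will see that this is so when \(\mu\) is within \(1-1/\sqrt2\) of an integer. For other \(\mu\), infinitely many further obstructions take over in turn. They are indexed as follows.

\begin{defi}
\emph{Gaps} are pairs of exceptional bundles on \(\pp^3\), defined recursively. The \emph{root} \((\oo,\oo(1))\) is a gap. If \((B,B')\) is a gap, put \(A=B'(-2)\) and \(\ell=\hom(A,B)\). Starting from \(R_{-1}=A\) and \(R_0=B\), define \(R_i\) for \(i\in\mathbb Z\) by the mutations
\[0\to R_{i-1}\to R_i^{\ell}\to R_{i+1}\to0.\]
Then the \emph{children} \((R_i,R_{i+1})\) and \((R_{-i-2}(2),R_{-i-1}(2))\), for \(i\ge0\), are gaps.
\end{defi}

For a bundle \(F\), write \(\mu_F\) for its slope, \(z_F=1/(2(\rk F)^2)\), and \(\nu_F=1-\sqrt{1-z_F}\). For a gap \((B,B')\) of ranks \((r,r')\), define \(\lambda>1\) by \(\lambda+\lambda^{-1}=\ell\), and put
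\[n=\hom(B,B'),\quad m=8r^2-2,\quad m'=8r'^2-2,\quad\mu_*=\mu_B+\frac{2r'}{r\ell}.\]
With \(E=\mathcal I_C(s)\), we also put
\begin{equation}\label{type}
a=\chi(B',E(-2)),\quad y=-\chi(B,E(-2)),\quad x=-\chi(B',E),\quad b=\chi(B,E).
\end{equation}
By Riemann--Roch, these four numbers depend only on \((d,g)\) and are affine in \(g\).

\begin{defi}\label{def:G}
Each gap gives four intervals. When \(\mu(d)\) lies in one of them, \(G(d)\) is the integer part of the smallest root of the corresponding polynomial in \(g\):
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{interval}&\text{polynomial}&\text{kind}\\\hline
(\mu_B,\ \mu_B+\nu_B)&y&\text{first}\\
(\mu_*-\frac2{\lambda\ell},\ \mu_*)&by-x(a+ny-mx)&\text{second}\\
(\mu_*,\ \mu_*+\frac2{\lambda\ell})&ax-y(b+nx-m'y)&\text{second}\\
(\mu_{B'}-\nu_{B'},\ \mu_{B'})&x&\text{first}
\end{array}\]
Let \(\Omega\subset(0,1)\) be the union of these intervals over all gaps.
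\end{defi}

Lemmas~\ref{lm:measure} and~\ref{lm:second} show that \(G(d)\) is well defined in the range where we use it. For the root, the first and last rows give \eqref{naive}. The second row gives the new condition \(x^2+(2x-y)^2\ge sx-(s+1)y\), on the interval \(\frac{\sqrt3-1}2<\mu<\frac12\).

\begin{thm}\label{thm:main}
Suppose that the characteristic is not \(2\), and let \(\Omega_0\subset\Omega\) be compact. For all sufficiently large \(d\) with \(\mu(d)\in\Omega_0\),
\[(d,g)\text{ is good}\quad\Longleftrightarrow\quad0\le g\le G(d).\]
The set \(\Omega\) has measure \(1\), so this equivalence holds for a set of degrees of density one. The forward implication also holds in characteristic \(2\).
\end{thm}

\begin{cor}\label{cor:degree}
Suppose that the characteristic is not \(2\). For every \(g\) in a set of density one, there is an integer \(d_0\) with \(G(d_0-1)<g\le G(d_0)\) such that \((d,g)\) is good if and only if \(d\ge d_0\).
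\end{cor}

We will see that \(G(d)=\frac13(2d)^{3/2}-2d+O(\sqrt d)\). Slightly below this boundary, Larson's formula extends with no restriction on \(\mu\) or on the characteristic.

\begin{thm}\label{thm:bulk}
In any characteristic, let \(d\ge7\) and \(0\le g\le\frac13(2d)^{3/2}-4d\). Then the least value of \(h^0(N_C(-2))\), over smooth connected curves of degree \(d\) and genus \(g\), is given by \eqref{formula}.
\end{thm}

We do not determine the exact boundary for the remaining degrees, which have density zero. Nor do we prove existence in characteristic \(2\) between the bound of Theorem~\ref{thm:bulk} and \(G(d)\).

Section~\ref{sec:plane} deduces Theorem~\ref{thm:bulk} from \cite{larson} by attaching plane curves. Sections~\ref{sec:review}--\ref{sec:num} resolve \(\mathcal I_C\) by bundles adapted to \(\mu\), and Section~\ref{sec:upper} proves that \(g\le G(d)\). Section~\ref{sec:top} treats the two largest genera. Section~\ref{sec:rest} reaches the others by separating triple points.

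The use of exceptional bundles and Kronecker modules follows the ideas of Dr\'ezet and Le Potier \cite{dlp} and of Coskun, Huizenga, and Woolf \cite{chw} on \(\pp^2\). Our gaps are the counterpart on \(\pp^3\) of Rudakov's symmetric helices on a quadric \cite{rudakov}. Section~\ref{sec:top} combines an argument of Terracini type with a count of nilpotent elements in the spirit of Laumon \cite{laumon}.

\section{Attaching Plane Curves}\label{sec:plane}

We begin with a standard smoothing argument; compare \cite{hh}.

\begin{lm}\label{lm:smooth}
Let \(f\colon X\to\pp^3\) be an unramified map from a connected projective Cohen--Macaulay curve, with normal sheaf \(N_f\). Suppose that \(H^1(N_f(-2))=0\), or that \(X\) is nodal and \(H^1(N_f(-1))=0\). Then \(f\) deforms to an embedding of a smooth connected curve \(C\), with \(h^0(N_C(-2))\le h^0(N_f(-2))\).
\end{lm}
\begin{proof}
\'Etale locally at \(p\in X\), the curve is cut out by the maximal minors of a \((j+1)\times j\) matrix vanishing at \(p\), and its deformations are those of the matrix (see \cite{ellingsrud}). Thus there are no local obstructions, \(N_f\) varies flatly in families, and the fiber of \(N_f\) at \(p\) is the space of \((j+1)\times j\) matrices.

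The sheaf \(f_*N_f\) is \(0\)-regular. Hence it is globally generated, and the versal base \(T\) of \(f\) is smooth. By global generation, the following loci in \(T\times\pp^3\) have codimension at least \(4\): points with \(j\ge2\), images of nodes, and points with two preimages. None of them dominates \(T\), which settles the nodal case. If \(H^1(N_f(-2))=0\), then \(f_*N_f(-1)\) is globally generated, so \(H^0(N_f)\) surjects onto the \(1\)-jets of \(N_f\) at each point. The singular points with \(j=1\) then also form a locus of codimension at least \(4\).
\end{proof}

\begin{lm}[{Compare \cite[Section 2]{section}}]\label{lm:plane}
Let \(C\) be smooth and connected, of degree \(d\) and genus \(g\), with \(h^0(N_C(-2))\le1\). Let \(e\ge2\) and \(0\le p\le\min\bigl(\binom{e-1}2,d-e+1\bigr)\). Then there is a smooth connected curve \(C'\), of degree \(d+e\) and genus \(g+e-2+2p\), with \(h^0(N_{C'}(-2))\le h^0(N_C(-2))\).
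\end{lm}
\begin{proof}
For an unramified map \(f\) from a nodal curve, \(h^0(N_f(-2))\le1\) forces \(H^0(N_f(-3))=0\). By Serre duality, \(H^1(N_f(-1))=0\). In particular, a general deformation of \(C\) meets a general plane \(\Lambda\) transversely in \(d\) general points.

Smoothing a connected partial normalization of \(e\) general lines gives an unramified map \(D\to\Lambda\) of degree \(e\), with \(D\) smooth of genus \(p\). Its normal bundle is \(K_D(3)\). If \(\Gamma\subset D\) consists of \(p+e-1\le d\) general points, then \(K_D(1)(-\Gamma)\) and its Serre dual \(\oo_D(-1)(\Gamma)\) have no cohomology. Since \(H^1(K_D(3)(-\Gamma))=0\), we can move \(D\) so that \(\Gamma\) is general in \(\Lambda\). We may therefore assume \(\Gamma\subset C\), and glue to obtain \(f\colon C\cup_\Gamma D\to\pp^3\).

By \cite[Corollary 3.2]{hh}, there is an exact sequence
\[0\to K_D(1)\to N_f(-2)|_D\to\oo_D(-1)(\Gamma)\to0.\]
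A section of \(N_f(-2)\) thus restricts on \(D\) to a section of \(K_D(1)\). It does not smooth the nodes, so it restricts on \(C\) to a section of \(N_C(-2)\). If the latter is zero, then the former lies in \(H^0(K_D(1)(-\Gamma))=0\). So \(h^0(N_f(-2))\le h^0(N_C(-2))\), and Lemma~\ref{lm:smooth} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
In characteristic \(2\) we have \(h^0(N_C(-2))\equiv d+g+1\pmod2\) by \cite[Section 2]{larson}, whose proof applies to every smooth connected space curve. So we need only attain \eqref{formula}. Let \(g_0(d)\) be maximal such that it is attained for all \(0\le g\le g_0(d)\). Larson's theorem gives \(g_0(d)\ge d-3\) for \(d\ge7\).

For \(d\ge11\), apply Lemma~\ref{lm:plane} with \(e=s\) to curves of degree \(d-s\ge7\). This preserves the parity of \(d+g\), and the genera below \(s-2\) are already covered. Hence
\[g_0(d)\ge g_0(d-s)+\min(s^2-2s,\,2d-3s)\ge g_0(d-s)+2d-4s.\]
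Since \(\frac13(2d)^{3/2}-\frac13(2d-2s)^{3/2}\le2d\), the theorem follows by induction.
\end{proof}

\section{Review: Exceptional Bundles and Kronecker Modules}\label{sec:review}

\subsection{Exceptional Collections}
Let \((E_1,E_2,E_3,E_4)\) be a full exceptional collection of vector bundles on \(\pp^3\). Then \(\Ext^{>0}(E_i,E_j)=0\) for all \(i,j\). Moreover, \((E_4(-4),E_1,E_2,E_3)\) and all mutations are again such collections, and the mutations are given by short exact sequences. See \cite{gr,bondal}, and the introduction of \cite{positselski} for an account over any field.

Call a pair of bundles \((B,B')\) \emph{admissible} if \((B(-2),B'(-2),B,B')\) is a full exceptional collection. Then \((B'(-2),B)\) is admissible, as are the twists and mutations of \((B,B')\). So every gap is admissible. Its bundles are homogeneous, as they come from line bundles by mutation.

\subsection{Kronecker Modules}
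An \(\ell\)-Kronecker module of dimension \((y,x)\) is a collection of \(\ell\ge3\) linear maps \(\kk^y\to\kk^x\). We use the same letter for a module and its dimension. These modules form a hereditary category, with Euler form
\[\langle(y,x),(y',x')\rangle=yy'+xx'-\ell yx'.\]
For \(M=(y,x)\), put \(M_+=\lambda y-x\) and \(M_-=x-y/\lambda\). Then
\begin{equation}\label{cone}
(\lambda-\lambda^{-1})\langle M,M'\rangle=\lambda^{-1}M_-M'_+-\lambda M_+M'_-.
\end{equation}
We call \(M\) \emph{regular} if \(M_+>0\) and \(M_->0\).

Let \(M\) and \(M'\) be general modules. The first fact below is a dimension count. The others are \cite[Theorems 6.1 and 5.4]{schofield}; see \cite{cb} for positive characteristic.
\begin{itemize}
\item[(K1)] If \(I\subset M\), then \(\langle I,M/I\rangle\ge0\). If \(I\) is the image of a map \(M\to M'\), then \(\langle M,I\rangle+\langle I,M'/I\rangle\ge0\).
\item[(K2)] If \(M=(y,x)\) is regular, then every submodule \((y',x')\) has \(x'y\ge xy'\).
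\item[(K3)] If \(\langle M,J\rangle\ge0\) for every quotient \(J\) of \(M'\), then \(\Ext^1(M,M')=0\).
\end{itemize}

For a gap, the functor \(\RHom(B\oplus A,-)\) identifies \(\KK=\langle A,B\rangle\subset D^b(\pp^3)\) with the derived category of \(\ell\)-Kronecker modules. The indecomposable projectives are \(A=(0,1)\) and \(B=(1,\ell)\). The Serre functor of \(\KK\) is \(\tau[1]\), where \(\tau R_{i+2}=R_i\). For \(i\ge0\), a sum of copies of \(R_{i-1}\) and \(R_i\) is a rigid module, so it is the general module of its dimension.

\section{The Tree of Gaps}\label{sec:tree}

\subsection{The Intervals}
Put \(\Delta_F=\mu_F^2-2\operatorname{ch}_2(F)/\rk F\). Riemann--Roch on a quadric gives
\[\chi(F,F')-\chi(F,F'(-2))=\rk F\cdot\rk F'\cdot\bigl((1+\mu_{F'}-\mu_F)^2-\Delta_F-\Delta_{F'}\bigr).\]
So an exceptional bundle has \(\Delta_F=\frac12-z_F\). Let \((B,B')\) be a gap and \(\zeta=\mu_{B'}-\mu_B\). The same formula gives \((1-\zeta)^2=1-z_B-z_{B'}\), as well as \(n=4rr'\zeta\) and \(\ell=4rr'(2-\zeta)\). Consequently,
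\begin{equation}\label{markov}
n+\ell=8rr',\qquad n\ell=8(r^2+r'^2),\qquad(\lambda r-r')(\lambda r'-r)=\lambda\ell^2/8.
\end{equation}
In particular \(\lambda^{-1}<r'/r<\lambda\), and \(\mu_*=\mu_{B'}-2r/(r'\ell)\).

\begin{lm}\label{lm:measure}
The intervals of Definition~\ref{def:G} are disjoint, except that gaps sharing a bundle may share its interval of the first kind. Their union has measure \(1\).
\end{lm}
\begin{proof}
As \(i\to\infty\), the slopes of the \(R_i\) increase to that of the class \(\lambda[B]-[A]\), which is \(\mu_*-2/(\lambda\ell)\) by \eqref{markov}. Likewise the slopes of the \(R_{-i}(2)\) decrease to \(\mu_*+2/(\lambda\ell)\). By induction, every gap has \(\zeta\le1\).

Let \(K=[\mu_B+\nu_B,\mu_{B'}-\nu_{B'}]\). With \(\nu(z)=1-\sqrt{1-z}\), its length is \(\nu(z_B+z_{B'})-\nu(z_B)-\nu(z_{B'})\). This is positive, and is at most an absolute constant times \(z_Bz_{B'}\). Up to countably many points, \(K\) is the disjoint union of three things: the two intervals of the second kind, the intervals of the first kind around the new bundles, and the intervals \(K\) of the children. The intervals of the second kind have total length \(4/(\lambda\ell)\ge z_Bz_{B'}/4\). So the total length of the intervals \(K\) decreases geometrically from one generation to the next.
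\end{proof}

Since \(\ell\ge4rr'\), we have \(\rk R_{i+1}\ge3\max(\rk R_i,\rk R_{i-1})\) for \(i\ge0\). It follows that, for any gap other than the root,
\begin{equation}\label{deep}
rr'\ge3,\qquad n\le\tfrac43\max(r/r',r'/r),\qquad\ell\ge20.
\end{equation}

\subsection{Two-Term Complexes}
Fix a gap. Define \(U\) and \(W\) by the mutations
\[0\to B(-2)\to A^n\to U\to0\quad\text{and}\quad0\to W\to B^n\to A(2)\to0.\]
Then \((A,U,W,B)\) and \((B(-2),A,W,B)\) are full exceptional collections. For the root, the first is \((\oo(-1),\Omega^2_{\pp^3}(2),\Omega^1_{\pp^3}(1),\oo)\). We have \(\hom(A,U)=\hom(W,B)=n\), and \(\hom(A,W)=n\ell-(8r'^2+2)=m\).

A \emph{complex of type} \((a,y,x,b)\) is a complex, in degrees \(-1\) and \(0\), of the form
\[E=\bigl[A^a\oplus U^y\xrightarrow{\ \phi\ }W^x\oplus B^b\bigr],\qquad\phi=\begin{pmatrix}\alpha&\gamma\\\delta&\beta\end{pmatrix}.\]
There are no higher Ext groups among these four bundles, so every small deformation of \(E\) comes from a deformation of \(\phi\).

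By admissibility and the two sequences above, the only nonzero groups \(\Ext^i(F,F'(-2))\) among these bundles are
\begin{equation}\label{table}
\begin{gathered}
\Ext^2(B,U(-2))=\kk,\qquad\Ext^2(W,A(-2))=\kk,\\
\Ext^2(W,U(-2))=\Ext^2(B,U(-2))\otimes\Hom(W,B),
\end{gathered}
\end{equation}
and their Serre duals, which lie in degree \(1\). Write \(\Phi E=E(-2)[1]\), so that \(\Phi^2[1]\) is the Serre functor. Then
\begin{equation}\label{homs}
\begin{gathered}
\RHom(B,E)=\kk^b,\qquad\RHom(B,\Phi E)=\kk^y,\qquad\RHom(A,\Phi E)=\kk^x,\\
\RHom(A,\Phi^2E)=\kk^a,\qquad\RHom(W,\Phi E)=\kk^a\oplus\Hom(W,B^y).
\end{gathered}
\end{equation}
Thus the type of \(E\) is given by \eqref{type}, which we use to define the type of any class in \(K_0(\pp^3)\). Composition gives maps
\[\gamma^\sharp\colon\kk^y\otimes\Hom(A,B)\to\kk^x\quad\text{and}\quad\alpha^\sharp\colon\kk^a\otimes\Hom(A,W)\to\kk^x.\]

\begin{lm}\label{lm:sharp}
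The maps \(\gamma^\sharp\) and \(\alpha^\sharp\) are obtained from \(\gamma\) and \(\alpha\) through fixed isomorphisms \(\Hom(U,W)\simeq\Hom(A,B)^\vee\) and \(\Hom(A,W)\simeq\Hom(A,W)^\vee\).
\end{lm}
\begin{proof}
The functor \(\RHom(B\oplus A,\Phi(-))\) is the quotient of \(D^b(\pp^3)\) by \(\langle A,B\rangle\). So it restricts to an equivalence on \(\langle U,W\rangle\). It sends \(U[1]\) and \(W\) to the two simple Kronecker modules, and therefore identifies \(\Hom(U,W)\) with the extensions between them. This proves the claim for \(\gamma^\sharp\). For \(\alpha^\sharp\), discard \(U^y\) and argue in the same way with \(\RHom(W\oplus A,\Phi(-))\), which is the quotient by \(\langle B(-2),B\rangle\).
\end{proof}

Let \(\pi=\RHom(B\oplus A,-)\), viewed as the right adjoint of the inclusion of \(\KK\). For any \(E\in D^b(\pp^3)\), put \(M_0=\pi E\) and \(M_1=\pi\Phi E\). There is a triangle
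\begin{equation}\label{triangle}
M'(-2)\to M_0\to E
\end{equation}
with \(M'\in\KK\), and applying \(\pi\Phi\) shows that \(M_1=\tau M'\). Applying \(\Hom(-,\Phi E)\) instead, and using Serre duality in \(\KK\), gives an exact sequence
\begin{multline}\label{les}
\Hom(E,E(-2))\to\Ext^{-1}(M_0,M_1)\to\Ext^1(M_0,M_1)^\vee\\\to\Ext^1(E,E(-2))\to\Hom(M_0,M_1).
\end{multline}
Put \(k=a+ny-mx\). The dimensions of \(M_0\) and \(M_1\) are \((b,\ell b-k)\) and \((y,x)\). So the second polynomial in Definition~\ref{def:G} is
\[\Theta=\langle M_0,M_1\rangle=by-kx.\]

\begin{lm}\label{lm:general}
Let \(E\) be a general complex of its type. Suppose that the map \(\gamma_*\colon\Hom(A,U^y)\to\Hom(A,W^x)\) is injective. Then \(M_1\) is a general module. If \(k\le0\), then \(M_0=A^{-k}\oplus B^b\). If \(k\ge0\), then \(M_0\) is the cone of a general map \(A^k\to B^b\), independent of \(M_1\).
\end{lm}
\begin{proof}
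The first claim is Lemma~\ref{lm:sharp}. Since \(\pi U=A^n\) and \(\pi W=A^m\), we have \(M_0=[A^{a+ny}\to A^{mx}\oplus B^b]\). The component \((\alpha,\gamma_*)\) has maximal rank. Its kernel injects into \(A^a\), on which \(\delta\) is arbitrary.
\end{proof}

Finally, put \(E^*=E^\vee(-1)[1]\), where \(E^\vee\) is the derived dual. If \(E\) is a complex of type \((a,y,x,b)\) for \((B,B')\), then \(E^*\) is a complex of type \((b,x,y,a)\) for the \emph{dual gap} \((B'^\vee(1),B^\vee(1))\). This duality preserves \(\Ext^i(E,E(-2))\) and negates the rank. It fixes the root and exchanges the two families of children.

\subsection{Comparison with the Root}

\begin{prop}\label{prop:root}
Consider a class of rank \(0\), or of rank \(\pm1\) with \(c_1\) large, whose type for some gap is nonnegative. Then its type for the root is nonnegative, and the general complexes for the two gaps have the same open properties.
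\end{prop}
\begin{proof}
By induction and duality, it suffices to compare a gap with its child \((R_i,R_{i+1})\). A complex of type \((a',y',x',b')\) for the child is the cone of a map \(F'(-2)\to F\), where
\[F=R_{i-1}^{x'}\oplus R_i^{b'}\quad\text{and}\quad F'=R_{i+1}^{a'}\oplus R_{i+2}^{y'}.\]
Since \(F\) and \(\tau F'\) are modules, the type for the parent has \(b,y,x\ge0\). A general \(\gamma\) has \(M_1\simeq\tau F'\), by rigidity. The equivalence in Lemma~\ref{lm:sharp} sends \((U,W)\) to \((R_{-2},R_{-1})\). So the cone of \(\gamma\) is a sum of copies of \(W\) and of iterated right mutations of \((U,W)\), and is a vector bundle.

Hence \(ar'=\rk(\coker\gamma)+br-\rk E\ge0\), and \(\gamma_*\) is injective. By Lemma~\ref{lm:general} and rigidity, the general complex for the parent has \(M_0\simeq F\) and \(M'\simeq F'\). By \eqref{triangle}, it is a complex for the child. Both families are irreducible and contain all small deformations of their members, so the result follows.
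\end{proof}

\begin{cor}\label{cor:bijective}
For any gap and any nonnegative type of rank \(0\), some positive multiple of the type is represented by a generically bijective \(\phi\).
\end{cor}
\begin{proof}
We may take the root. By forming direct sums, we reduce to the types \((1,0,0,1)\), \((3,0,1,0)\), \((0,1,0,3)\), and \((0,2,2,0)\). The first three follow from global generation. In the last, the entries of \(\gamma\) act on a fiber as cross products with arbitrary vectors of \(\kk^3\), and \(\left(\begin{smallmatrix}e_1&e_2\\e_3&e_1\end{smallmatrix}\right)\) is invertible.
\end{proof}

\begin{lm}\label{lm:curve}
For the root, suppose that \(a-3x\) and \(b-3y\) are distinct and positive. Then a general \(\phi\) has maximal rank outside codimension \(2\).
\end{lm}
\begin{proof}
Take \(\gamma=0\). The other blocks take arbitrary values at any point. So outside codimension \(2\), the map \(\alpha\) is surjective, \(\beta\) is injective, and \(\delta\colon\ker\alpha\to\coker\beta\) has maximal rank.
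\end{proof}

If \(E\) has rank \(1\) and \(\phi\) has maximal rank outside codimension \(2\), then \(E\) is the twisted ideal sheaf of a Cohen--Macaulay curve \(X\). In that case \(\Ext^i(E,E(-2))=H^{i-1}(N_X(-2))\).

\section{Numerical Estimates}\label{sec:num}

From now on, \(\mu(d)\) lies in a fixed compact subset of one of the intervals, and \(d\) is large. Implied constants depend only on this subset. We write \(p\gg q\) if \(p\ge\varepsilon q\) for a constant \(\varepsilon>0\). Define \(c\) by
\begin{equation}\label{c}
g=\tfrac13(2d)^{3/2}-2d+\bigl(\tfrac16-\tfrac c2\bigr)\sqrt{2d}.
\end{equation}
For \(E=\mathcal I_C(s)\), bounded \(c\), and a fixed bundle \(F\), we have
\begin{equation}\label{chi}
\chi(F,E)=\tfrac12s\cdot\rk F\cdot\bigl((1+\mu-\mu_F)^2-\Delta_F-c\bigr)+O(1).
\end{equation}
This is a direct computation for line bundles, and follows in general by additivity. It also holds for \(E^*\), with \(1-\mu\) in place of \(\mu\). We therefore let \(E\) stand for either \(\mathcal I_C(s)\) or \(\mathcal I_C(s)^*\), or for a complex of the same class. This lets us consider only the first two rows of Definition~\ref{def:G}.

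\begin{lm}\label{lm:first}
On an interval of the first kind, suppose that \(y=O(1)\). Then \(c\le\frac12+z_B\), and
\[a,x,b\gg s,\qquad\ell a-nx-b\gg s,\qquad m\,ax-a^2-x^2\gg s^2.\]
\end{lm}
\begin{proof}
Put \(\nu=\mu-\mu_B\). To leading order, \eqref{chi} gives \(c=(1-\nu)^2-\Delta_B\) and
\[b=2sr\nu,\qquad a+x=2sr'(\mu_{B'}-\mu),\qquad\ell a-nx-b=-\chi(E,B)=sr(4-2\nu).\]
Evaluate the Euler form on \(x[W]-a[A]=[E]-b[B]+O(1)\), using \(\chi(E,E)=1-4d\). We get
\[a^2+x^2-m\,ax=2s^2\bigl(2r^2(2\nu-\nu^2)-1\bigr)+O(s).\]
The leading coefficient is negative because \(\nu<\nu_B\). As \(a+x\gg s\), this also gives \(a,x\gg s\).
\end{proof}

\begin{lm}\label{lm:second}
On an interval of the second kind, the following hold.
\begin{enumerate}
\item The integer \(t=xr-yr'\) is independent of \(g\), and \(t\gg s\).
\item If \(y=O(1)\), then \(a,x,b,k\gg s\).
\item The polynomial \(\Theta\) has two real roots, and \(g\le G(d)\) if and only if \(y\ge0\) and \(\Theta\ge0\).
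\item If \(g=G(d)+O(1)\), then \(\Theta=O(s)\), both \(M_0\) and \(M_1\) are regular, and
\[a,y,x,b,k\gg s,\qquad\lambda y-x\gg s,\qquad k-\lambda y\gg s,\qquad c\le\tfrac12+\tfrac8{\lambda\ell}.\]
\end{enumerate}
\end{lm}
\begin{proof}
We work to leading order in \(s\). By \eqref{chi}, we have \(t=\frac14s\ell(\mu_*-\mu)\), which gives (1). The vector
\[M=M_0+M_1=2s\bigl(r(\mu-\mu_B),\ r'(\mu-\mu_A)\bigr)\]
is independent of \(g\). It is regular because \(\mu>\mu_*-2/(\lambda\ell)\). When \(y=0\), this gives \(b>0\) and \(k>x>0\), hence (2). In particular \(\Theta<0\) there. The leading coefficient of \(\Theta\) is \(-\langle(r,r'),(r,r')\rangle=\ell^2/8\), and \(y\) decreases with \(g\). This gives (3).

By \eqref{cone}, the conic \(\langle M-I,I\rangle=0\) contains an arc from \(I=0\) to \(I=M\), in whose interior both \(I\) and \(M-I\) are regular. Along the arc, the linear function \((y,x)\mapsto xr-yr'\) goes from \(0\) to \(s\ell/2>t\). The point where it equals \(t\) is the value of \(M_1\) at the smaller root of \(\Theta\). So \(M_0\) and \(M_1\) are regular there, and \(y,x,b,k,\lambda y-x\) are positive. So is \(a=k+mx-ny\), since \(x/y>r'/r\ge n/m\).

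At this root \(b/x=k/y\). Comparing ranks in \eqref{triangle} gives \(br-kr'=x(\ell r-r')-yr\), which rearranges to
\[(k/y-\lambda)\,t=(\lambda y-x)(r'-r/\lambda)>0.\]
Finally, \(\lambda y<k<br/r'\) and \(b<2sr(\mu_*-\mu_B)\), so \(y<4sr/(\lambda\ell)\). By \eqref{chi},
\[c=\frac{2y}{sr}+(1-\mu+\mu_B)^2-\Delta_B<\frac8{\lambda\ell}+\frac12,\]
because \(\mu-\mu_B>\nu_B\). All of these strict inequalities are uniform on compact subsets.
\end{proof}

In both cases, \(G(d)\) is given up to \(O(1)\) by \eqref{c}, with \(c=c(\mu)\) a smooth function on the interval.

\begin{lm}\label{lm:size}
Let \((a_0,y_0,x_0,b_0)\) be the type for the root. If \(g\ge G(d)-1\), then \(\min(x_0,y_0)\le s/12\), and both \(a_0-3x_0\gg s\) and \(b_0-3y_0\gg s\).
\end{lm}
\begin{proof}
By duality we may take \(\mu<\frac12\). Put \(t=x_0-y_0=(\frac12-\mu)s+O(1)\). Up to \(O(1)\), both \(a_0-3x_0\) and \(b_0-3y_0\) equal \(s-2x_0-2y_0\), and hence \(2\mu s-4y_0\). If \(\mu<1-1/\sqrt2\), then \(y_0\le1\) and we are done. Otherwise it suffices to prove that \(y_0\le s/12\) when \(g=G(d)-1\).

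If \(\mu>(\sqrt3-1)/2\), then \(\Theta=O(s)\) reads \(st=5t^2+6ty_0+2y_0^2+O(s)\). So \(s\ge(6+2\sqrt{10})y_0-O(1)\). In the remaining range, \eqref{deep} and Lemmas~\ref{lm:first} and~\ref{lm:second} give \(c\le\frac59\). Then \(y_0=\frac s2(c-(1-\mu)^2)+O(1)<0.08s\).
\end{proof}

\section{Upper Bounds}\label{sec:upper}

Here the characteristic is arbitrary. Let \(C\) satisfy \(H^0(N_C(-2))=0\). We show that \(g\le G(d)\).

Fix a general quadric \(Q\). Since \(H^1(N_C(-2))=0\), we may move \(C\) so that \(C\cap Q\) is general in the Hilbert scheme of \(2d\) points of \(Q\), which is irreducible. Write \(E_Q\) for the derived restriction of \(E\), and put \(M=\pi E_Q\). There is a triangle \(M_0\to M\to M_1\).

To control \(E_Q\), we use an auxiliary curve of degree \(d\), whose genus is chosen so that \(0\le y<r\). Its type is nonnegative, by Lemma~\ref{lm:first} or~\ref{lm:second}. Let \(E^\circ\) be a general complex of this type. By Proposition~\ref{prop:root} and Lemmas~\ref{lm:curve} and~\ref{lm:size}, it comes from a Cohen--Macaulay curve. So every open property of \(E_Q^\circ\) holds for \(E_Q\). The complex \(\pi E^\circ\) lies in degrees \(\le0\), and \(\pi\Phi E^\circ\) is a module. Hence \(M\) lies in degrees \(\le0\). It has no negative cohomology for large \(s\), so \(M\) is a module.

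\begin{lm}\label{lm:hopf}
Let \(S\in\KK\) be both a module and a vector bundle. If \(\Ext^1(S,E)\to\Ext^1(S,E_Q)\) is surjective, then \(\Ext^2(S,E(-2))=0\).
\end{lm}
\begin{proof}
Since \(C\cap Q\) is general, \(C\) lies on no quadric. For every quadric \(Q'\), we claim that \(\Ext^2(S,E_{Q'})=0\). If \(E=\mathcal I_C(s)\), this group is \(\Ext^2(S,\oo_{Q'}(s))\), which vanishes because \(\pi\oo_{Q'}(s)\) is a module for large \(s\). If \(E=\mathcal I_C(s)^*\), it vanishes because \(E_{Q'}\) lies in degrees \(\le0\), with finitely supported cohomology in degree \(0\).

So every nonzero quadratic form gives a surjection \(\Ext^2(S,E(-2))\to\Ext^2(S,E)\). By hypothesis, the equation of \(Q\) gives an isomorphism. The determinant is then a homogeneous form with no zeros on \(\pp^9\). Its degree, which is the dimension of these spaces, must be zero.
\end{proof}

Taking \(S=A\oplus B\) shows that \(M_1\) lies in degrees \(\le0\). The same argument for \(E^*\) and the dual gap shows, by Serre duality, that \(M_1\) lies in degrees \(\ge0\). Thus \(M_1\) is a module, and \(y\ge0\). This is the required bound on intervals of the first kind.

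On an interval of the second kind, it remains to show that \(\Theta\ge0\).

\begin{lm}\label{lm:petri}
On an interval of the second kind, the object \(M\in\KK\) is a vector bundle on \(\pp^3\), and the natural map \(\Ext^1_Q(E_Q,E_Q)\to\Ext^1(M,E_Q)\) is surjective.
\end{lm}
\begin{proof}
The cokernel of this map is \(\Ext^2_Q(\operatorname{cone}(M|_Q\to E_Q),E_Q)\). So both properties are open, and we may replace \(E\) by \(E^\circ\). Now \(y\) is bounded, so \(M_1=A^{x-\ell y}\oplus B^y\) is projective and \(M'=R_1^{x-\ell y}\oplus R_2^y\). As in Proposition~\ref{prop:root}, the map \(\gamma_*\) is injective. Hence \(M_0\) is the cone of a general map \(A^k\to B^b\), where \(br-kr'=\rk M'\pm1\gg s\).

We check that this map is injective on fibers. By Corollary~\ref{cor:bijective}, there is a fixed generically bijective map \(A^{jr}\to B^{jr'}\). Restrict a direct sum of general \(\mathrm{PGL}_4\)-translates of it to \(A^k\). This uses \(kr'/r+O(1)\) copies of \(B\). At most three summands degenerate at any point, so the kernels have bounded dimension. Since \(A\to B^\ell\) is injective on fibers, a bounded number of further general maps \(A^k\to B\) removes these kernels. So \(M_0\) is a vector bundle, and so is \(M\).

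Next, \(\Ext^1(M'(-2),M_0)=0\), because \((R_1(-2),R_2(-2),A,B)\) is a full exceptional collection of bundles. Also \(\Ext^2(M',M')=\Ext^2(M',M_0)=0\). By \eqref{triangle}, we get \(\Ext^1(M'(-2),E)=\Ext^2(M',E)=0\), and hence \(\Ext^1(M'(-2),E_Q)=0\). So the composite
\[\Ext^1_Q(E_Q,E_Q)\to\Ext^1(M,E_Q)\to\Ext^1(M_0,E_Q)\]
is surjective. The second map is injective because \(M_1\) is projective. The first is therefore surjective.
\end{proof}

Let \(S\) and \(T\) be the kernel and cokernel of \(M\to M_1\), so that \(M_0=S\oplus T[-1]\). A module is a vector bundle exactly when it has no \(\Ext^1\) to any of the modules \(\pi\oo_p\), for \(p\in\pp^3\). By heredity this passes to submodules, so \(S\) is a vector bundle. Consider the maps
\[\Ext^1(E,E)\to\Ext^1_Q(E_Q,E_Q)\to\Ext^1(M,E_Q)\to\Ext^1(S,E_Q).\]
They are surjective, respectively because \(H^1(N_C(-2))=0\), by Lemma~\ref{lm:petri}, and by heredity. The composite factors through \(\Ext^1(S,E)\). So Lemma~\ref{lm:hopf} gives \(\Ext^1(S,M_1)=0\), and therefore \(\Ext^1(M_0,M_1)=0\). Since \(\Hom(E,E(-2))=0\), the sequence \eqref{les} then gives \(\Ext^{-1}(M_0,M_1)=0\). We conclude that \(\Theta=\hom(M_0,M_1)\ge0\).

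\section{\boldmath The Cases \(g\in\{G(d)-1,G(d)\}\)}\label{sec:top}

For the rest of the paper, the characteristic is not \(2\).

\begin{prop}\label{prop:top}
If \(g\in\{G(d)-1,G(d)\}\), then the general complex \(E\) has \(\Ext^1(E,E(-2))=0\).
\end{prop}

We work with a gap whose interval contains \(\mu\). Let \(\xi\colon E\to\Phi E\) be a morphism.

\subsection{\boldmath The Equations Satisfied by \(\xi\)}
Since \(\phi\) is general, \(\xi\) extends over every first-order deformation \(\eta\in\Ext^1(E,E)\). That is, \(\eta\xi+\xi\eta=0\). Multiplying by \(\xi\) and taking the trace in \(H^3(\oo(-4))\) gives \(2\tr(\xi^2\eta)=0\). By Serre duality, \(\xi^2=0\). This is the only place where the characteristic is used.

By \eqref{table} and \eqref{homs}, the morphism \(\xi\) is determined by its restriction to \(W^x\oplus B^b\). This restriction consists of linear maps
\[u\colon\kk^x\to\kk^a,\qquad w\colon\kk^x\to\Hom(W,B^y),\qquad v\colon\kk^b\to\kk^y.\]
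It induces a map \(\theta\colon\Hom(A,W^x\oplus B^b)\to\Hom(A,\Phi E)=\kk^x\). Put \(H=\Hom(A,W)\). For \(h\in H\) and \(f\in\Hom(A,B)\), we have
\[\theta(e\otimes h)=\alpha^\sharp(ue\otimes h)+\gamma^\sharp(we\circ h)\quad\text{and}\quad\theta(e'\otimes f)=\gamma^\sharp(ve'\otimes f).\]
The map \(\Hom(A,\Phi E)\to\Hom(A,\Phi^2E)\) induced by \(\xi\) is a nonzero multiple of \(u\). Indeed, it is computed by the Serre pairing of \(\Ext^1(A,W(-2))\) with \(\Ext^2(W,A(-2))\). Since \(\xi\) kills the image of \(\phi\), and \(\xi^2=0\), we obtain
\begin{equation}\label{eqs}
\theta\bigl(\phi\circ\Hom(A,A^a\oplus U^y)\bigr)=0\qquad\text{and}\qquad u\circ\theta=0.
\end{equation}

\subsection{Intervals of the First Kind}
Here \(y\) is bounded, so \(\gamma^\sharp\) is injective and has bounded rank.

\smallskip\noindent\emph{Step 1: the rank \(\rho\) of \(u\) is bounded.}
In a basis of \(H\), the maps \(\alpha\) and \(\alpha^\sharp\) are \(m\)-tuples of maps \(\kk^a\to\kk^x\). By Lemma~\ref{lm:sharp}, they differ by a fixed invertible linear substitution. By \eqref{eqs}, the maps \(\sum_i\alpha_i^\sharp u\alpha_i\) and \(u\alpha_iu\) have bounded rank. These conditions keep their form under transposition, so in this step we may assume \(a\ge x\).

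Let \(Z=\sum_i\alpha_i(\im u)\) and \(\sigma=\dim Z\). Define \(\kappa>1\) by \(\kappa+\kappa^{-1}=m\). Lemma~\ref{lm:first} gives \(\kappa x-a\gg s\). By (K2), and because \(u(Z)\) has bounded dimension,
\[\rho/\kappa\le\sigma\le m\rho\qquad\text{and}\qquad\rho+\sigma\le x+O(1).\]

We count parameters up to \(O(s)\). The pair \((u,Z)\) depends on \(\rho(a+x-\rho)+\sigma(x-\rho-\sigma)\) parameters. The inclusions \(\alpha_i(\im u)\subset Z\) impose \(m\rho(x-\sigma)\) conditions on \(\alpha\). Now fix the \(\alpha_i\) on \(\im u\). On a complement to \(\im u\), the map \(\sum_i\alpha_i^\sharp u\alpha_i\) depends linearly on the rest of \(\alpha\), and can be any map to \(Z\). This gives \(\sigma(a-\rho)\) more conditions. As \(\alpha\) is general, we conclude that \(f(a)\ge-O(s)\), where
\[f(a)=\rho(a+x-\rho)+\sigma(x-\rho-\sigma)-m\rho(x-\sigma)-\sigma(a-\rho).\]
This expression is affine in \(a\), and the inequalities above give
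\begin{align*}
f(x)&=-(m-2)\rho(x-\sigma)-(\rho-\sigma)^2\le-\tfrac{m-2}{m+1}\rho x+O(s),\\
f(\kappa x)&=(\rho-\kappa\sigma)\bigl((1-\kappa^{-1})x-\rho+\sigma/\kappa\bigr)\le O(s).
\end{align*}
So \(f(a)\le-\varepsilon\rho s+O(s)\) for a constant \(\varepsilon>0\), and \(\rho\) is bounded.

\smallskip\noindent\emph{Step 2: \(\xi=0\).}
Let \(T\subset\kk^a\oplus\Hom(W,B^y)\) be the image of \((u,w)\), and let \(\rho'=\rk v\). Let \(\bar T\) be the image of \(T\cap\Hom(W,B^y)\) in \(\Hom(W,B\otimes\coker v)\), and let \(p=\dim\bar T\). Then \(\dim T\le\rho+p+n\rho'\), which is bounded.

The subspace \(\ker\theta\) is determined by the quotients \(\kk^x\to T\) and \(\kk^b\to\im v\), together with a bounded number of other parameters. By \eqref{eqs}, it contains the first \(a\) columns of \(\phi\), which are general. Hence
\begin{equation}\label{count}
a\rk\theta\le(\rho+p+n\rho')x+\rho'b+O(1).
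\end{equation}

On the other hand, let \(\bar\sigma\) be the dimension of the image of \(Z\) in \(\coker\gamma^\sharp\). Since \(\gamma^\sharp\) is injective,
\[\rk\theta\ge\bar\sigma+\dim(\bar T\circ H)+\ell\rho'.\]
We bound the three terms in turn.
\begin{itemize}
\item Apply (K1) to the general \(m\)-Kronecker module \((\kk^a,\coker\gamma^\sharp)\). This gives \(\bar\sigma x\ge\rho(mx-a)-O(1)\). By Lemma~\ref{lm:first}, it follows that \(a\bar\sigma\ge\rho(x+\varepsilon s)-O(1)\).
\item Corollary~\ref{cor:bijective} gives a generically bijective map \(A^{j\rk W}\to W^{jr'}\). Composition with it embeds \(\bar T^{jr'}\) in \((\bar T\circ H)^{j\rk W}\). Since \(ar'=x\rk W+br+O(1)\), it follows that \(a\dim(\bar T\circ H)\ge p(x+\varepsilon s)\).
\item Lemma~\ref{lm:first} gives \(a\ell\rho'\ge\rho'(nx+b+\varepsilon s)\).
\end{itemize}
Comparing with \eqref{count} gives \(\varepsilon s(\rho+p+\rho')\le O(1)\). So \(\rho=p=\rho'=0\), and \(\xi=0\).

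\subsection{Intervals of the Second Kind}
We use the estimates of Lemma~\ref{lm:second}. In particular, \(x-yr'/r\gg s\).

\smallskip\noindent\emph{Step 1: \(\gamma_*\) is injective.}
If \(r\ge r'\), then \(\rk U/\rk W=(nr'-r)/(nr-r')\le r'/r\). Corollary~\ref{cor:bijective} gives a fixed generically bijective map \(U^{j\rk W}\to W^{j\rk U}\). Taking direct sums, we see that a general \(\gamma\) is injective as a map of sheaves.

If \(r<r'\), put \(V=\Hom(A,U)\) and \(L=\Hom(U,W)\). As \(A\otimes V\to U\) is surjective, \(L\) is a subspace of \(\Hom(V,H)\). By \eqref{markov} and \eqref{deep}, its codimension is
\[nm-\ell=8r(nr-r')-n\le\tfrac83rr'.\]
Let \(V'\subset V\) have dimension \(j\ge1\). Then \(\dim LV'\ge1\), because \(U\) embeds in \(W^\ell\). If \(j>r'/r\), then \(\dim LV'\ge m-\frac83r^2\ge2\).

The tensors of rank \(j\) in \(\kk^y\otimes V\) depend on \(jy+O(1)\) parameters. Requiring \(\gamma_*\) to kill such a tensor, with span \(V'\subset V\), imposes \(x\dim LV'\) conditions on \(\gamma\). Since \(j\le n\le\frac43r'/r\), the conditions always outnumber the parameters.

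\smallskip\noindent\emph{Step 2: if \(\xi\ne0\), then \(\pi\xi\colon M_0\to M_1\) has cokernel of bounded dimension.}
By Lemma~\ref{lm:general}, the pair \((M_0,M_1)\) is general. We have \(\langle M_0,(y',x')\rangle=by'-kx'\) and \(\Theta\ge0\), so (K2) and (K3) give \(\Ext^1(M_0,M_1)=0\). By \eqref{les}, the image \(I=(y',x')\) of \(\pi\xi\) is nonzero.

Put \(J=M_1/I\) and \(\omega=x'y-xy'\). Then \(\omega\ge0\) by (K2). By (K1) and \eqref{cone},
\[0\le\langle M_0,I\rangle+\langle I,J\rangle=\frac{\Theta y'}y-\Bigl(\frac ky-\lambda\Bigr)\omega-I_-J_+.\]
So \(I_-J_+\le O(y')\). The ratio \(x/y\) lies in a compact subset of \((\lambda^{-1},\lambda)\). Hence (K2) gives \(I_-\gg\dim_\kk I\) and \(J_+\gg\dim_\kk J\), and \(\dim_\kk J\) is bounded.

\smallskip\noindent\emph{Step 3: \(\xi=0\).}
Suppose not. Since \(M_0\) is a quotient of \(B^b\), Step 2 shows that \(\im v\subset\kk^y\) and \(\gamma^\sharp(\im v\otimes\Hom(A,B))\subset\kk^x\) have bounded codimension. As \(u\circ\theta=0\), the rank of \(u\) is bounded. So \((u,w,v)\) depends on at most \(nxy+by+O(s)\) parameters.

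Fix \((u,w,v)\) and \((\alpha,\gamma)\), and hence \(\theta\). The first equation of \eqref{eqs} is then affine in \((\delta,\beta)\). It imposes \(ax-O(s)\) conditions on \(\delta\). Since \(by=kx+O(s)\), these conditions outnumber the parameters by
\[mx^2-2nxy-O(s).\]
For any gap other than the root, \eqref{deep} gives \(2nr<mr'\). So this quantity is positive, contradicting the generality of \(\phi\).

For the root, we also count the conditions on \(\beta\). Here \(\Hom(U,B)=\wedge^2V\) and \(\Hom(A,B)=\wedge^3V\), where \(V=\Hom(A,U)\simeq\kk^4\). Up to \(O(1)\), the number of conditions on each of the \(y\) columns of \(\beta\) is the rank of the map \(\kk^y\otimes\wedge^2V\to\kk^x\otimes V^\vee\) induced by \(\gamma^\sharp\). Specializing \(\gamma^\sharp\) to an inclusion \(\kk^y\subset\kk^x\) times a linear form on \(\wedge^3V\) shows that this rank is at least \(3y\). The excess of conditions is therefore at least \(6x^2-8xy+3y^2-O(s)\), which is again positive. This completes the proof of Proposition~\ref{prop:top}.

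\section{\boldmath The Remaining Cases: \(g<G(d)-1\)}\label{sec:rest}

\subsection{Separating Triple Points}
By a \emph{triple point} we mean a singularity formally isomorphic to the union \(X=L_1\cup L_2\cup L_3\) of the coordinate axes in \(\mathbb A^3\). Normalizing it lowers the arithmetic genus by \(2\), but does not change the normal sheaf. Indeed, a section of \(N_X\) sends \((z_2z_3,z_3z_1,z_1z_2)\) to functions \((f_1,f_2,f_3)\) on \(X\) with \(z_1f_1=z_2f_2=z_3f_3\). These products are supported on different axes, so the condition is just \(f_i|_{L_i}=0\). Thus \(N_X=N_{L_1}\oplus N_{L_2}\oplus N_{L_3}\).

\begin{prop}\label{prop:band}
If \(G(d)-0.52s\le g\le G(d)\), then \((d,g)\) is good.
\end{prop}
\begin{proof}
Write \(g=g'-2j\), with \(g'\in\{G(d)-1,G(d)\}\) and \(0\le j\le0.26s\). We work with complexes \(E=[P\to P']\) for the root, in genus \(g'\). By duality we may take \(\mu<\frac12\). Then \(y\le s/12\) by Lemma~\ref{lm:size}, and \(a\ge s-y\).

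By \eqref{table}, the space \(\Ext^1(E,E(-2))\) is the kernel of a differential
\[\partial_\phi\colon\Ext^2(P',P(-2))\to\Ext^1(P,P'(-2))\]
between dual vector spaces. It is polynomial in \(\phi\), and equivariant for the automorphisms of \(P'\). Each summand \(\oo\) of \(P'\) contributes \(\kk^y\) to both sides. So \(\det\partial_\phi\) is homogeneous of degree \(2y\) in the corresponding row \(P\to\oo\) of \(\phi\). It is not identically zero, by Propositions~\ref{prop:root} and~\ref{prop:top}.

Put \((e,e')=(3,2)\) if \(E\) has rank \(1\), and \((e,e')=(2,3)\) if \(E\) has rank \(-1\). Let \(\phi'\) be obtained from \(\phi\) by deleting \(e\) of the rows \(P\to\oo\), and put \(q=\lfloor a/e'\rfloor\). For general \(\phi'\) and general points \(p_1,\dots,p_{2q}\), we claim the following.
\begin{itemize}
\item[(a)] Each \(\phi'(p_i)\) is surjective, so its kernel \(K_i\) has dimension \(e'\).
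\item[(b)] The evaluation map \(\Hom(P,\oo)\to\bigoplus_iK_i^\vee\) is surjective.
\item[(c)] The direct sum of any \(q\) of the \(K_i\) injects into \(\kk^a\), under projection to \(\oo(-1)^a\).
\end{itemize}

These conditions are open, so we may specialize. Take \(\gamma=0\), and choose \(q\) general lines with two of the points on each. To each line assign a block of \(e'\) columns \(\oo(-1)\to P'\), general among those vanishing on that line. At any \(p_i\), the \(\Omega^1_{\pp^3}(2)\)-entries of the other blocks are multiples of covectors, one for each line, and any three of these covectors are independent. Since \(a-3x\gg s\), the map \(\alpha(p_i)\) is surjective. The other rows are general away from the vanishing block. So (a) holds, and \(K_i\) is that block. This gives (b). It also gives (c) for one set of \(q\) points, and hence for all by symmetry.

Now fix general \(\phi'\) and \(p_i\). As a function of the deleted rows, \(\det\partial_\phi\) is a nonzero polynomial of degree \(2ey\). By (b), the restrictions of these rows to the \(K_i\) form \(2q\) disjoint groups in a system of linear coordinates. Any monomial involves at most \(2ey\) of the groups. Moreover,
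\[2q-2ey\ge\tfrac23(a-6y)-2>0.26s\qquad\text{and}\qquad q>0.26s.\]
So after renumbering, \(\det\partial_\phi\ne0\) for general rows vanishing on \(K_1,\dots,K_j\). Choose such rows.

By (c), in a suitable basis of \(\kk^a\), the vanishing conditions constrain each of the \(a\) linear forms in a row at no more than one point. So the rows can take arbitrary values at any point other than \(p_1,\dots,p_j\). They can also have arbitrary first derivatives along each of \(K_1,\dots,K_j\). By Lemma~\ref{lm:curve} for \(\phi'\), it follows that \(\phi\) degenerates along a Cohen--Macaulay curve \(X\). This curve has degree \(d\) and arithmetic genus \(g'\), and \(N_X(-2)\) has no cohomology. Near each of \(p_1,\dots,p_j\), it is defined by a \(3\times2\) matrix with zero constant term and general linear term. So these are triple points.

Let \(\tilde X\) be the normalization of \(X\) at these points. We check that it is connected. The resolution of \(\mathcal I_X(s)\) shows that \(h^0(\oo_X)=1\) and that \(\omega_X(4-s)\) is globally generated. As \(j\le s-3\), the sections of \(\omega_X\) surject onto the sum of its fibers at \(p_1,\dots,p_j\). Dually, \(H^0(\oo_{\tilde X}/\oo_X)\to H^1(\oo_X)\) is injective, so \(h^0(\oo_{\tilde X})=1\).

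Thus \(\tilde X\) is connected of arithmetic genus \(g\), and has the same normal sheaf as \(X\). Lemma~\ref{lm:smooth} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The forward implication was proved in Section~\ref{sec:upper}. The density statement follows from Lemma~\ref{lm:measure}, because \(\sqrt{2d}\) is equidistributed modulo \(1\). It remains to fill the range between Theorem~\ref{thm:bulk} and Proposition~\ref{prop:band}.

Put \(d_1=d-s\) and \(d_2=d_1-(s-1)\). Then \(\mu(d_i)=\mu(d)+O(1/s)\), so Proposition~\ref{prop:band} applies to all three degrees after a slight enlargement of \(\Omega_0\). With \(t=(\frac12-\mu)s\), formula \eqref{c} gives
\[G(d)-G(d_1)=s^2-2s+t+O(1).\]
Lemma~\ref{lm:plane}, with \(e=s\), passes from degree \(d_1\) to degree \(d\). It raises the genus by any integer of the same parity as \(s\), from \(s-2\) up to
\[\min(s^2-2s,\,2d-3s)=G(d)-G(d_1)-|t|+O(1).\]
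Here \(|t|\le s/2\), and Proposition~\ref{prop:band} covers the shortfall. So if \(g_1<G(d_1)\) and all genera in \([g_1,G(d_1)]\) are good in degree \(d_1\), then all genera in \([g_1+s,G(d)]\) are good in degree \(d\).

Apply this twice, starting in degree \(d_2\). We find that \((d,g)\) is good for \(G(d_2)+2s\le g\le G(d)\). The lower limit is \(\frac13(2d)^{3/2}-6d+O(s)\), so Theorem~\ref{thm:bulk} covers every smaller genus. \qed

\subsection{Proof of Corollary~\ref{cor:degree}}
Consider the degrees \(d\) within a bounded distance of the large real solution of \(g=\frac13(2d)^{3/2}-2d\). They satisfy \(\sqrt{2d}=(3g)^{1/3}+1+o(1)\), and \((3g)^{1/3}\) is equidistributed modulo \(1\). So outside a set of genera of arbitrarily small density, their values \(\mu(d)\) lie in a fixed compact subset of \(\Omega\).

By \eqref{c}, we then have \(G(d)=g+O(s)\) and \(G(d)-G(d-1)=s+O(1)\). So one such degree \(d_0\) satisfies \(G(d_0-1)<g\le G(d_0)\). By Theorem~\ref{thm:main}, the genus \(g\) is good in degrees \(d_0\) and \(d_0+1\), but not in degrees \(d_0-1\) and \(d_0-2\). Finally, Lemma~\ref{lm:plane} with \(e=2\) shows that \((d+2,g)\) is good whenever \((d,g)\) is. \qed

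\end{document}
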